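\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\des}{des}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Concentration of $\delta$-vectors]{Ehrhart polynomials and concentration of $\delta$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the variance of the $\delta$-vector of a lattice polytope that is smooth in codimension two. For alcoved polytopes the bound is sharp: the variance is at most half the mean. We also prove a Bernstein inequality, with constants independent of the dimension, for all alcoved polytopes and for the descents of linear extensions of all labeled posets. Thus the concentration predicted by the Neggers--Stanley conjecture holds, although the conjecture itself is false.
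\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a lattice polytope of dimension $d\geq 2$, with Ehrhart polynomial $f_P(m)=\#(mP\cap\ZZ^d)$. Its $\delta$-vector is defined by
\[
 \sum_{m\geq 0}f_P(m)t^m=\frac{\delta_P(t)}{(1-t)^{d+1}},\qquad
 \delta_P(t)=\delta_0+\delta_1t+\cdots+\delta_dt^d .
\]
The $\delta_i$ are nonnegative and add up to the normalized volume $\Vol(P)$. Hence there is a random variable $X_P$ that takes the value $i$ with probability $\delta_i/\Vol(P)$. Write $\Vol(\partial P)$ for the sum of the normalized volumes of the facets, and put
\[
 \rho=d+1-\frac{\Vol(\partial P)}{\Vol(P)} .
\]
The mean of $X_P$ is $\mu=\rho/2$. We are interested in how far $X_P$ can be from its mean.

The classical conjectures on the shape of $\delta_P$ have mostly been disproved. Musta\c{t}\u{a} and Payne \cite{MP} found reflexive polytopes whose $\delta$-vectors are not unimodal, against a conjecture of Hibi. Unimodality does hold for reflexive polytopes with the integer decomposition property \cite{APP}. Without reflexivity, Ferroni \cite{Fe} showed that it can fail even for smooth polytopes with regular unimodular flag triangulations. For order polytopes, the Neggers--Stanley conjecture predicted that $\delta_P(t)$ has only real roots, and it made the same prediction for the descent polynomial of every labeled poset. Br\"and\'en \cite{Br} and Stembridge \cite{Ste} gave counterexamples. Unimodality is known for naturally labeled graded posets \cite{RW}, but it is open for general posets, and for the larger class of alcoved polytopes \cite{SS}.

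If $\delta_P(t)$ has only real roots, then $X_P$ is a sum of independent Bernoulli variables. It then has variance at most $\mu$ and satisfies Bernstein's inequality; see \cite{Pi}, and \cite{BHMMV} for applications to $\delta$-vectors. Unimodality gives no such control.

\begin{example}\label{simplex}
The reflexive simplex with vertices $e_1,\ldots,e_d$ and $-e_1-\cdots-e_d$ has a regular unimodular triangulation, and $\delta_P=(1,\ldots,1)$. Here $\mu=d/2$, while $\Var X_P=d(d+2)/12$. The nonunimodal vectors $(1,d,d+2,d,\ldots,d+2,d,1)$ of \cite{MP} also have variance asymptotic to $d^2/12$.
\end{example}

In this paper we prove concentration with no hypothesis on the roots. Say that $P$ is \emph{smooth in codimension two} if, whenever two facets meet in a face of dimension $d-2$, their primitive normal vectors are part of a basis of the dual lattice. Smooth polytopes have this property. So do lattice polytopes defined by totally unimodular systems, such as flow and transportation polytopes.

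\begin{theorem}\label{thm1}
If $P$ is smooth in codimension two and has $N$ facets, then
\[
 \Var X_P\leq \frac{2\mu+N}{12}.
\]
\end{theorem}

\noindent Example~\ref{simplex} shows that the hypothesis cannot be dropped.

In order to include labeled posets, we allow some facets to be removed. For a facet $F$, let $\ell_F$ be the primitive integral affine function that vanishes on $F$ and is nonnegative on $P$. Given a generic point $\omega\in\RR^d$, let $P_\omega$ be the complement in $P$ of the facets with $\ell_F(\omega)<0$. For any triangulation of $P$, the set $P_\omega$ is the disjoint union of the sets $\sigma_\omega$, where $\sigma$ runs over the maximal simplices \cite{KV}. It follows that $P_\omega$ also has a nonnegative $\delta$-vector with sum $\Vol(P)$. We denote the corresponding random variable by $X_{P,\omega}$. If $\omega\in P$, this is $X_P$.

Recall that $P$ is \emph{alcoved} if it is defined by inequalities $x_i-x_j\leq a_{ij}$, where $a_{ij}\in\ZZ$ and $x_0=0$ \cite{LP}. Up to lattice equivalence, this class contains order polytopes, hypersimplices and Gelfand--Tsetlin polytopes. The following is our main result.

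\begin{theorem}\label{thm2}
Let $P$ be an alcoved polytope, let $\omega$ be a generic point, and let $X=X_{P,\omega}$. Then
\begin{equation}\label{variance}
 \Var X\leq \rho/4,
\end{equation}
and for every $x>0$,
\begin{equation}\label{tail}
 \Pr\big(|X-\EE X|\geq x\big)\leq 2\exp\Big(-\frac{x^2}{16000\,(\rho+x)}\Big).
\end{equation}
In particular, $\Var X_P\leq\mu/2$.
\end{theorem}

Equality occurs in (\ref{variance}) in every dimension. We have not tried to optimize the constant in (\ref{tail}). For order polytopes the theorem takes the following form. A \emph{jump} of a linear extension is a pair of consecutive entries that are incomparable in the poset.

\begin{corollary}\label{posets}
Let $\pi$ be a uniformly random linear extension of an arbitrarily labeled poset with $d\geq 2$ elements, and let $\rho$ be the expected number of jumps of $\pi$. Then
\[
 \Var(\des\pi)\leq \rho/4\leq \tfrac12\min\{\EE\des\pi,\ d-1-\EE\des\pi\}.
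\]
Both the number of descents and the number of jumps of $\pi$ satisfy (\ref{tail}).
\end{corollary}

These results fall short of unimodality, which we do not prove for any new class of polytopes. Indeed, Theorem~\ref{thm1} applies to Ferroni's smooth counterexamples. They do show that the $\delta$-vector of an alcoved polytope is concentrated in a window of width $O(\sqrt{\mu})$, whose center is determined by the volume and the surface area.

The mean and variance of $X_P$ are expressed through Ehrhart coefficients in \cite{BHMMV}, where tail bounds are obtained under the assumption of real roots. For reflexive polytopes the variance is computed by the stringy Libgober--Wood identity of Batyrev and Schaller \cite{BS}, and lower bounds are studied by Douai \cite{Do}. We obtain upper bounds in Section~2 by combining the Riemann--Roch theorem with the Hodge index theorem. The use of inequalities of this kind for linear extensions goes back to Stanley \cite{St}. In Section~3 we prove (\ref{tail}) by moving the facets of the cone over $P$ and applying Pr\'ekopa's theorem. This step is similar in spirit to Vitale's use of the Pr\'ekopa--Leindler inequality to bound the Wills functional \cite{Vi}.

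\section{$\delta$-vectors and intersection numbers}

In this section $P$ is smooth in codimension two, $V=\Vol(P)$, and $X=X_{P,\omega}$. We refer to \cite{Fu} for toric varieties. The cones of dimension at most two in the normal fan of $P$ are smooth. We may therefore choose a smooth projective refinement of this fan that does not subdivide them. Let $Y$ be the corresponding toric variety and $L$ the nef divisor defined by $P$, so that $L^d=V$. For a class $\gamma$ of codimension $k$ we put
\[
 \<\gamma\>=(\gamma\cdot L^{d-k})/V .
\]

The invariant prime divisors on $Y$ are the divisors $D_F$, one for each facet $F$, together with some exceptional divisors. An exceptional divisor $E$ lies over a face of dimension at most $d-3$. Hence $\<E\>=0$ and $\<E\cdot D\>=0$ for every divisor $D$, and $E$ plays no role below. We have $\<D_F\>=\Vol(F)/V$. For $F\neq G$, we have $\<D_FD_G\>=\Vol(F\cap G)/V$ if $F\cap G$ has dimension $d-2$, and $\<D_FD_G\>=0$ otherwise.

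Let $S$ be the set of facets removed from $P$ to form $P_\omega$, and put
\[
 Z=\sum_{F\notin S}D_F-\sum_{F\in S}D_F,\qquad
 \kappa_F=\<D_F\>-\<D_F^2\> .
\]
The variance bounds rest on two lemmas.

\begin{lemma}\label{moments}
We have $\EE X=(d+1-\<Z\>)/2$ and
\[
 \Var X=\frac{1}{12}\Big(\rho+\sum_F\kappa_F\Big)-\frac14\big(\<Z\>^2-\<Z^2\>\big)
 \leq \frac{1}{12}\Big(\rho+\sum_F\kappa_F\Big).
\]
\end{lemma}

\begin{proof}
Let $f(m)$ be the number of lattice points in $mP_\omega$. For $m\geq1$ we have $f(m)=V\cdot\EE\binom{m+d-X}{d}$. Put $T=(d+1)/2-X$. Expanding the binomial coefficient, as in \cite{BHMMV}, gives
\[
 \frac{d!\,f(m)}{V}=m^d+d\,\EE T\,m^{d-1}
 +\binom d2\Big(\EE T^2-\frac{d+1}{12}\Big)m^{d-2}+O(m^{d-3}).
\]

Let $M=-\sum_{F\in S}D_F$. By the Koszul complex, $\chi(Y,mL+M)$ is the alternating sum of the Euler characteristics of $mL$ on the intersections of the divisors $D_F$ with $F\in S$. Since $L$ is nef, each nonzero term counts the lattice points in a face of $mP$. The faces of codimension at most two occur exactly as in the inclusion-exclusion formula for $f(m)$. Hence
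\[
 f(m)=\chi(Y,mL+M)+O(m^{d-3}).
\]

Modulo exceptional divisors, $c_1(Y)=\sum D_F$ and $c_2(Y)=(c_1^2-\sum D_F^2)/2$. The components of $e^M\mathrm{td}(Y)$ of degrees one and two are therefore
\[
 M+\frac{c_1}{2}=\frac Z2,\qquad
 \frac{M^2+Mc_1}{2}+\frac{c_1^2+c_2}{12}=\frac{Z^2}{8}-\frac1{24}\sum_FD_F^2 .
\]
Comparing coefficients in the Riemann--Roch formula, we find
\[
 \EE T=\frac{\<Z\>}{2},\qquad
 \EE T^2=\frac{\<Z^2\>}{4}+\frac1{12}\Big(d+1-\sum_F\<D_F^2\>\Big).
\]
The expression in parentheses equals $\rho+\sum\kappa_F$, and this proves both equalities. The inequality is the Hodge index theorem
\[
 (Z^2\cdot L^{d-2})(L^d)\leq(Z\cdot L^{d-1})^2 .
\]
It holds for every divisor $Z$ when $L$ is ample, by restriction to a complete intersection surface, and hence for nef $L$ by continuity.
\end{proof}

Fix a triangulation of $P$ into lattice simplices. For a facet $F$ and a maximal simplex $\sigma$, consider the vertices of $\sigma$ at which $\ell_F$ is positive. Define
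\[
 \kappa(F,\sigma)=
 \begin{cases}
 1/k-1/k^2 & \text{if there is one such vertex, with value $k$,}\\
 1/(kl) & \text{if there are two, with values $k$ and $l$,}\\
 0 & \text{if there are more than two.}
 \end{cases}
\]

\begin{lemma}\label{kappa}
For every facet $F$,
\[
 \kappa_F=\sum_\sigma\frac{\Vol(\sigma)}{V}\,\kappa(F,\sigma).
\]
\end{lemma}

\begin{proof}
Let $u_G$ be the linear part of $\ell_G$, and choose $w\in\ZZ^d$ with $u_F(w)=1$. The linear equivalence defined by $w$ gives
\[
 V\<D_F^2\>=-\sum_G u_G(w)\Vol(F\cap G),
\]
where $G$ runs over the facets that meet $F$ in dimension $d-2$.

The slice $P\cap\{\ell_F=s\}$, translated by $-sw$, is cut out in the affine span of $F$ by the inequalities $\ell_G\geq-s\,u_G(w)$ for $G\neq F$. If $F\cap G$ is a facet of $F$, then smoothness in codimension two says that $\ell_G$ remains primitive on this affine span. The other inequalities affect the volume only to second order. For small $s>0$, the normalized volume of the slice is thus
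\[
 \Vol(F)-(d-1)s\,V\<D_F^2\>+O(s^2).
\]
Integrating, we see that the proportion of the volume of $P$ on which $\ell_F\geq s$ is
\begin{equation}\label{slice}
 1-d\<D_F\>s+\binom d2\<D_F^2\>s^2+O(s^3).
\end{equation}

Using barycentric coordinates, one finds that the same proportion for $\sigma$ is, in the three cases respectively,
\[
 (1-s/k)^d,\qquad 1-\binom d2\frac{s^2}{kl}+O(s^3),\qquad 1+O(s^3).
\]
The lemma follows by averaging over $\sigma$ and comparing with (\ref{slice}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\omega\in P$, so that $S$ is empty and $\mu=\rho/2$ by Lemma~\ref{moments}. The values of $\ell_F$ at lattice points are integers, so $\kappa_F\leq1$ by Lemma~\ref{kappa}. Lemma~\ref{moments} now gives $\Var X_P\leq(2\mu+N)/12$.
\end{proof}

\section{$\delta$-vectors via alcoves}

From now on $P$ is alcoved, and $n=d+1\geq3$. We regard affine functions on $\RR^d$ as linear forms on $\RR^{n}$, and write $h$ for the form corresponding to the constant function $1$. A \emph{root} is a form $x_i-x_j+kh$, with $i\neq j$ and $k\in\ZZ$. The zero sets of the roots cut $\RR^d$ into unimodular simplices, the \emph{alcoves}, and those contained in $P$ triangulate it \cite{LP}.

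We use the following standard facts about the affine Weyl group of type $A$. The barycentric coordinates $g_i=g_i^A$ of each alcove $A$ can be indexed by $i\in\ZZ/n$ in such a way that:
\begin{enumerate}
\item[(a)] the roots that are positive in the interior of $A$ are the sums $g_a+g_{a+1}+\cdots+g_b$, where $a\leq b$ are integers and the \emph{length} $b-a+1$ is not divisible by $n$;
\item[(b)] passing to the alcove on the other side of $g_i=0$ replaces $g_i$ by $-g_i$ and $g_{i\pm1}$ by $g_{i\pm1}+g_i$, and leaves the other coordinates unchanged.
\end{enumerate}
Note that $\sum_i g_i=h$.

For $A\subset P$, call $i$ a \emph{boundary index} if $g_i=\ell_F$ for some facet $F$ of $P$, and an \emph{interior index} otherwise. Let $r(A)$ be the number of interior indices. All expectations below refer to a uniformly random alcove in $P$. Counting the facets of alcoves that lie in $\partial P$ gives $\EE r=\rho$. Put $\varepsilon_i(A)=1$ if $g_i(\omega)<0$, and $\varepsilon_i(A)=-1$ otherwise. A unimodular simplex with $j$ facets removed has Ehrhart series $t^j/(1-t)^{d+1}$, so we may take
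\begin{equation}\label{model}
 X=\#\{i:\varepsilon_i=1\}=\frac n2+\frac12\sum_i\varepsilon_i .
\end{equation}

We will use the following observation several times.
\begin{enumerate}
\item[(c)] If all the indices in a root $g_a+\cdots+g_b$ are boundary indices, then this root is nonnegative on $P$. If in addition its length is at least two, then it is not of the form $\ell_F$.
\end{enumerate}
Indeed, in the second case its zero set in $P$ lies in two distinct facets.

\begin{proof}[Proof of (\ref{variance})]
The vectors $e_i-e_j$, with $e_0=0$, form a totally unimodular system, so $P$ is smooth in codimension two. Apply Lemma~\ref{kappa} to the triangulation by alcoves. By (a), we have $\kappa(F,A)=1$ if $\ell_F=g_i+g_{i+1}$ for some $i$, and $\kappa(F,A)=0$ otherwise. In the first case, (c) shows that $i$ or $i+1$ is an interior index. Hence $\sum_F\kappa(F,A)\leq2r(A)$, and so $\sum_F\kappa_F\leq2\rho$. Lemma~\ref{moments} gives $\Var X\leq\rho/4$.
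\end{proof}

For the tail bound we treat the boundary and interior terms of (\ref{model}) separately. The boundary terms are the main difficulty, since they may be correlated over long distances. We control them by means of two classical results. Pr\'ekopa's theorem \cite{Pr} says that if $\phi(y,\lambda)$ is log-concave, then so is $\lambda\mapsto\int\phi(y,\lambda)\,dy$. Harris's inequality \cite{Ha} says that, for independent real random variables, the probability of an intersection of increasing events is at least the product of their probabilities.

\begin{lemma}\label{boundary}
Choose a number $c_F\in[-1,1]$ for each facet $F$. Put $c_i(A)=c_F$ if $g_i^A=\ell_F$, put $c_i(A)=0$ if $i$ is interior, and let $C=\sum_ic_i$. With $K=1000$, we have
\[
 \EE\exp\big(\lambda(C-\EE C)-K\lambda^2r\big)\leq1
 \qquad\text{for }|\lambda|\leq 1/20 .
\]
\end{lemma}

\begin{proof}
Consider the polyhedra and the integrals
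\[
 Q_\lambda=\{z\in\RR^n:\ell_F(z)\geq-\lambda c_F\text{ for all }F\},\qquad
 \Phi(\lambda)=\int_{Q_\lambda}e^{-h}.
\]
Here $Q_0$ is the cone over $P$. Each $Q_\lambda$ lies between two translates of $Q_0$, so $0<\Phi(\lambda)<\infty$. The value $\Phi(0)$ is the number of alcoves in $P$, and $\Phi$ is log-concave by Pr\'ekopa's theorem. We claim that
\begin{equation}\label{packing}
 \Phi(\lambda)\geq\Psi(\lambda):=\sum_{A\subset P}\exp\big(\lambda C(A)-K\lambda^2r(A)\big)
 \qquad\text{for }|\lambda|\leq1/20 .
\end{equation}
Granting this, let $s$ be the slope of a supporting line of $\log\Phi$ at $0$. Since $\Psi(0)=\Phi(0)$, we get $\Psi(\lambda)\leq\Psi(0)e^{s\lambda}$ on both sides of $0$. This forces $s=\Psi'(0)/\Psi(0)=\EE C$, and the lemma follows.

To prove (\ref{packing}), fix $A\subset P$ and put $y_i=g_i+\lambda c_i$. Let $G_A\subset\RR^n$ be the set on which all the $y_i$ are nonnegative and
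\begin{equation}\label{good}
 \sum_{i\in J}y_i\geq3|J|\,|\lambda|
\end{equation}
for every cyclic interval $J\subset\ZZ/n$ with $2\leq|J|\leq n$ that contains an interior index.

Let $\alpha=g_a+\cdots+g_b$ be a root of length $p\geq2$ that involves an interior index. Then $\alpha\geq|\lambda|$ on $G_A$. Indeed, if $p<n$, then (\ref{good}) gives $\alpha\geq2p|\lambda|$. If $p>n$, then $\alpha$ is the sum of a positive integer multiple of $h$ and fewer than $n$ of the $g_i$, and on $G_A$ we have $h\geq2n|\lambda|$ and $g_i\geq-|\lambda|$.

By (a) and (c), every $\ell_F$ either is such a root or equals some $g_i$. In the latter case $y_i\geq0$ is precisely the inequality $\ell_F\geq-\lambda c_F$. Therefore $G_A\subset Q_\lambda$.

Next, let $A'$ be another alcove in $P$, and choose a root $\alpha$ that is positive inside $A$ and negative inside $A'$. By (c), its expression in the coordinates of $A$ involves an interior index. Hence $\alpha\geq0$ on $G_A$; for length one this holds because $c_i=0$ at an interior index. In the same way, $-\alpha\geq0$ on $G_{A'}$. Thus $G_A\cap G_{A'}$ has measure zero.

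It remains to bound the integral over $G_A$. The $y_i$ are volume-preserving coordinates, and $h=\sum y_i-\lambda C(A)$. So
\[
 \int_{G_A}e^{-h}=e^{\lambda C(A)}\,q_A,
\]
where $q_A$ is the probability that independent standard exponential variables $y_i$ satisfy all the conditions (\ref{good}). These are increasing events. One with $|J|=p$ fails with probability at most
\[
 (3p|\lambda|)^p/p!\leq\eta^p,\qquad\text{where }\eta=9|\lambda|\leq1/2,
\]
and there are at most $p\,r(A)$ of them. Harris's inequality and the bound $\log(1-y)\geq-2y$ for $0\leq y\leq1/2$ give
\[
 \log q_A\geq-2r(A)\sum_{p\geq2}p\,\eta^p\geq-12\,\eta^2r(A)\geq-K\lambda^2r(A).
\]
Summing over $A$ proves (\ref{packing}).
\end{proof}

\begin{lemma}\label{interior}
Let $J\subset\ZZ/n$ contain no two adjacent indices. Let $r_J$ be the number of interior indices in $J$, and let $I_J$ be the sum of the $\varepsilon_i$ over these indices. Then $\EE I_J=0$, and for all real $\lambda$,
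\[
 \EE\exp\big(\lambda I_J-\lambda^2r_J/2\big)\leq1 .
\]
\end{lemma}

\begin{proof}
If $i\in J$ is interior, then the alcove across $g_i=0$ lies in $P$. By (b), passing to it changes the sign of $\varepsilon_i$ and preserves $g_j$ for all other $j\in J$. In particular it preserves the set of interior indices in $J$. These moves commute, so they partition the alcoves of $P$ into classes of size $2^{r_J}$. On each class $I_J$ is a sum of $r_J$ independent uniform signs. It remains to use $\cosh\lambda\leq e^{\lambda^2/2}$.
\end{proof}

\begin{proof}[Proof of (\ref{tail})]
First apply Lemma~\ref{boundary} with all $c_F=-1$, so that $C=r-n$:
\begin{equation}\label{jumps}
 \EE\exp\big(\lambda(r-\rho)-K\lambda^2r\big)\leq1\qquad\text{for }|\lambda|\leq1/20 .
\end{equation}
If $0\leq\theta\leq1/(4K)$ and $\lambda=2\theta$, then $\lambda-K\lambda^2\geq\theta$. Hence
\begin{equation}\label{mgf}
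 \EE e^{\theta r}\leq e^{2\theta\rho}\qquad\text{for }0\leq\theta\leq1/(4K).
\end{equation}

Now take $c_F=1$ if $\ell_F(\omega)<0$, and $c_F=-1$ otherwise. Partition $\ZZ/n$ into three sets $J_1,J_2,J_3$, none of which contains two adjacent indices. By (\ref{model}),
\[
 2(X-\EE X)=(C-\EE C)+I_{J_1}+I_{J_2}+I_{J_3}.
\]
Let $|\lambda|\leq1/8000$ and $\nu=5\lambda/2$. Then $e^{\lambda(X-\EE X)}$ is the geometric mean of the five functions
\[
 e^{\nu(C-\EE C)-K\nu^2r},\qquad
 e^{\nu I_{J_a}-\nu^2r_{J_a}/2}\quad(a=1,2,3),\qquad
 e^{(K+1/2)\nu^2r}.
\]
The first four have expectation at most one, by Lemmas~\ref{boundary} and~\ref{interior}, and (\ref{mgf}) applies to the fifth. H\"older's inequality gives
\begin{equation}\label{laplace}
 \EE e^{\lambda(X-\EE X)}\leq\exp\Big(\tfrac25\big(K+\tfrac12\big)\nu^2\rho\Big)\leq e^{4000\lambda^2\rho}.
\end{equation}
Markov's inequality with $\lambda=\pm x/(8000(\rho+x))$ now yields (\ref{tail}). This completes the proof of Theorem~\ref{thm2}.
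\end{proof}

\begin{proof}[Proof of Corollary \ref{posets}]
Identify the elements of the poset with their labels $1,\ldots,d$. Let $P$ be its order polytope, and choose $\omega$ with $0<\omega_1<\cdots<\omega_d<1$. The alcoves of $P$ are the simplices $0\leq x_{\pi_1}\leq\cdots\leq x_{\pi_d}\leq1$, one for each linear extension $\pi$. Here $r$ is the number of jumps, and the variable $X$ of (\ref{model}) is the number of descents. So Theorem~\ref{thm2} applies to $\des\pi$.

Exchanging the two entries of a jump turns a descent in that position into an ascent, and conversely. Hence the expected numbers of descents and of ascents are both at least $\rho/2$.

Finally, for $|\lambda|\leq1/8000$, the Cauchy--Schwarz inequality together with (\ref{jumps}) and (\ref{mgf}) gives
\[
 \EE e^{\lambda(r-\rho)}\leq\big(\EE e^{4K\lambda^2r}\big)^{1/2}\leq e^{4000\lambda^2\rho}.
\]
Thus $r$ also satisfies (\ref{laplace}), and therefore (\ref{tail}).
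\end{proof}

\begin{example}
Consider an ordinal sum of $k$ antichains of size two and any number of single points, labeled naturally. Every linear extension has $k$ jumps, and the order polytope has $\delta_P(t)=(1+t)^k$. Hence $\rho=k$, $\mu=k/2$ and $\Var X_P=k/4$, so (\ref{variance}) is an equality. The tails of this binomial distribution show that the exponent in (\ref{tail}) has the right order for $\sqrt{\rho}\leq x\leq\rho/2$.

There is no matching lower bound for the variance. For two disjoint chains with $a$ and $b$ elements, the order polytope is a product of two simplices and $\delta_i=\binom ai\binom bi$. In this case
\[
 \mu=\frac{ab}{a+b},\qquad \Var X_P=\frac{\mu^2}{a+b-1},
\]
so for fixed $a$ and $b\to\infty$ the mean tends to $a$ while the variance tends to zero.
\end{example}

\end{document}
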